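# Drinfeld's classification for arbitrary Courant groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jotz extended Drinfeld's classification of Poisson homogeneous spaces to multiplicative Dirac structures in $TG\oplus T^*G$, for $G$ a Lie groupoid. Robinson and Meinrenken extended it to other Courant algebroids, for $G$ a group and a special class of multiplicative Dirac structures. We prove a classification with none of these restrictions, valid for all actions, homogeneous or not. The classifying objects are pre-Courant algebroids on a slice whose Jacobiator is the pull-back of a universal 4-form. An example shows that this 4-form cannot in general be removed.

## 1. Introduction

Let $\mathbb A\rightrightarrows V$ be a CA-groupoid (a multiplicative Courant algebroid) over a Lie groupoid $G\rightrightarrows M$. Let $E\rightrightarrows U$ be a multiplicative Dirac structure in $\mathbb A$, so that $(\mathbb A,E)$ is a multiplicative Manin pair [LS]. Given a $G$-manifold $X$, we want to classify the pairs $(\mathbb P,L)$, where $\mathbb P\to X$ is a Courant algebroid with an action of $\mathbb A$, and $L\subset\mathbb P$ is a Dirac structure preserved by $E$. We write $\mathbb TX=TX\oplus T^*X$.

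**Known results.** Drinfeld [D] classified the Poisson homogeneous spaces of Poisson Lie groups, and Liu, Weinstein and Xu [LWX] those of Poisson groupoids. The two strongest extensions I know are the following.

* **Jotz** [J] allows any $G$ and $E$, but requires $\mathbb A=\mathbb TG$ and $\mathbb P=\mathbb T(G/H)$. The structures $L$ then correspond to certain Dirac structures in a Courant algebroid $\mathfrak B\to M$, studied further in [JL]. Her proof takes $H$ to be target-connected.
* **Robinson** [R] and **Meinrenken** [M] allow general $\mathbb A$ and $\mathbb P$, but require that $G$ be a group and that $U=V$. These are the Dirac Lie groups of [LM2]. Robinson classifies the pairs over $G/H$ satisfying a transitivity condition. Meinrenken classifies all pairs over $G/H$, by Manin pairs of Lie algebras mapping to a double.

Neither result contains the other. For a group $G$ and $\mathbb A=\mathbb TG$, the condition $U=V$ forces $E$ to be a Poisson structure.

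**What is new.** Theorems A and B in §3 classify the pairs $(\mathbb P,L)$ for every $G$, $\mathbb A$, $E$ and $X$. They need no connectedness, exactness or transitivity assumption.

Here is their simplest case. Let $X=G/H$, where $H$ has 1-connected target fibres, and let $\mathfrak h\subset A$ be the Lie algebroids of $H\subset G$. From the germ of $\mathbb A$ along $M$ and an auxiliary splitting, we construct on $\mathfrak d=V\oplus A$ an anchor, a skew bracket, a symmetric tensor $\beta$ and a 4-form $\Omega$. Up to isomorphism, the pairs $(\mathbb P,L)$ correspond bijectively to diagrams
$$\mathfrak h\subset\mathfrak l\subset\mathbb N\xrightarrow{\ f\ }\mathfrak d .$$
Here $\mathbb N$ is a pre-Courant algebroid over $M$, $\mathfrak l$ is an involutive Lagrangian subbundle, $\mathfrak h$ is a subalgebroid, $f$ preserves anchors and brackets, and
$$ff^*=\beta,\qquad \operatorname{Jac}_{\mathbb N}=f^*\Omega,\qquad f|_{\mathfrak h}=\mathrm{id},\qquad f(\mathfrak l)\subset U\oplus A .$$

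**Method and credit.** Pulling back from $G/H$ to $G$ and restricting to the units is the method of [LWX, J, R, M]. When $U=V$, the action of $E$ trivializes every module over $G$, and [LM2, R, M] rely on this. In general there is no such trivialization. We use instead a non-multiplicative splitting near the units, in the spirit of [GM], and extend brackets to all of $G$ by a cocycle argument. Courant algebroids twisted by 4-forms appear in [HS]. Triples like $(\mathfrak d,\beta,\Omega)$ appear in [IU], which suggested the form of the answer.

## 2. Brackets and modules

Manifolds are Hausdorff and second countable. Vector bundles have constant rank.

### 2.1 Brackets

Let $\mathbb P\to X$ be a vector bundle with a nondegenerate symmetric form (the *metric*) and an anchor $\rho:\mathbb P\to TX$. We identify $\mathbb P^*$ with $\mathbb P$, and write $\overline{\mathbb P}$ for $\mathbb P$ with the opposite metric. A *bracket* is a bilinear operation on sections such that
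$$\rho(p_1)\langle p_2,p_3\rangle=\langle[p_1,p_2],p_3\rangle+\langle p_2,[p_1,p_3]\rangle,\qquad [p_1,p_2]+[p_2,p_1]=\rho^*d\langle p_1,p_2\rangle. \tag{B}$$
It is *pre-Courant* if $\rho$ preserves brackets. In that case $\rho\rho^*=0$, and
$$\operatorname{Jac}(p_1,p_2,p_3,p_4)=\big\langle[p_1,[p_2,p_3]]-[[p_1,p_2],p_3]-[p_2,[p_1,p_3]],\,p_4\big\rangle$$
is a section of $\wedge^4\mathbb P^*$ [LSX, §3]. A *Courant algebroid* is a pre-Courant algebroid with $\operatorname{Jac}=0$.

Fix a metric connection $\nabla$. As in [AX], the brackets are exactly the operations
$$\langle[p_1,p_2],p_3\rangle=\langle\nabla_{\zeta_1}p_2,p_3\rangle-\langle\nabla_{\zeta_2}p_1,p_3\rangle+\langle\nabla_{\zeta_3}p_1,p_2\rangle+\tau(p_1,p_2,p_3), \tag{1}$$
where $\zeta_i=\rho(p_i)$ and $\tau\in\Gamma(\wedge^3\mathbb P^*)$. Indeed, (1) satisfies (B), and by (B) any two brackets differ by a 3-form.

We need (1) along maps $x:Z\to X$. A *probe* along $x$ at $z$ is a pair $(\zeta,p)$, where $\zeta\in T_zZ$, $p$ is a local section of $x^*\mathbb P$, and $Tx(\zeta)=\rho(p(z))$. For three probes, let $\Theta_{\mathbb P}(\zeta_i,p_i)$ be the right side of (1) at $z$, computed with the pulled-back connection. Throughout, a free index $i$ stands for the whole list of arguments. The following properties are immediate from (1).

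* $\Theta_{\mathbb P}$ depends on the bracket but not on $\nabla$.
* It depends on $p_3$ only through $p_3(z)$.
* On pull-backs of sections of $\mathbb P$ it equals $\langle[p_1,p_2],p_3\rangle$ at $x(z)$.
* It is additive under products, and $\Theta_{\overline{\mathbb P}}=-\Theta_{\mathbb P}$.

**Lemma 1.** Let $I\subset\mathbb P|_S$ be an isotropic subbundle over a submanifold $S$, with $\rho(I)\subset TS$. There is a unique 3-form $\Upsilon_I$ on $I$ such that $\Theta_{\mathbb P}(\zeta_i,p_i)=\Upsilon_I(p_i(z))$ for all $I$-valued probes along maps into $S$.

*Proof.* Take local sections $e_k$ of $\mathbb P$ restricting to a frame of $I$, and write $p_i=\sum_k\phi_i^k\,x^*e_k$. In (1), every derivative of a coefficient $\phi_i^k$ is multiplied by an inner product of elements of $I$, and so drops out. What remains is $\sum\phi_1^k\phi_2^l\phi_3^m\langle[e_k,e_l],e_m\rangle$. This is skew by (B). ∎

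We call a Lagrangian $I$ *involutive* if $\Upsilon_I=0$. Equivalently, the sections taking values in $I$ along $S$ are closed under the bracket. In a Courant algebroid, such an $I$ is a *Dirac structure along $S$*.

### 2.2 Modules

A *CA-groupoid* is a VB-groupoid $\mathsf s,\mathsf t:\mathbb A\rightrightarrows V$ over $s,t:G\rightrightarrows M$, together with a Courant algebroid structure on $\mathbb A$. The graph of its multiplication must be a Dirac structure in $\mathbb A\times\overline{\mathbb A}\times\overline{\mathbb A}$ along the graph of the multiplication of $G$. It follows that $\rho:\mathbb A\to TG$ is a groupoid morphism, that $\operatorname{rk}\mathbb A=2\operatorname{rk}V$, and that $V\subset\mathbb A|_M$ is Lagrangian.

Let $G$ act on $J:X\to M$. Then $TG$ acts on $TX$, and $T^*G$ acts on $T^*X$ by $(\gamma\cdot\alpha)(w\cdot\xi)=\gamma(w)+\alpha(\xi)$.

A *linear module* over $X$ is an anchored metric bundle $\mathbb P\to X$ with a bundle map $\mathsf u:\mathbb P\to V$ over $J$ and an action of the groupoid $\mathbb A$ along $\mathsf u$. The action must be a vector bundle map $\mathbb A\times_V\mathbb P\to\mathbb P$ over the action of $G$, with
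$$\langle ap,a'p'\rangle=\langle a,a'\rangle+\langle p,p'\rangle,\qquad\rho(ap)=\rho(a)\cdot\rho(p). \tag{2}$$
Since $\mathsf t$ is fibrewise onto, $\mathbb P_{gx}=\mathbb A_g\cdot\mathbb P_x$.

The graph $R=\{(ap,a,p)\}\subset\mathbb P\times\overline{\mathbb A}\times\overline{\mathbb P}$ is isotropic of half rank, hence Lagrangian. A *Courant module* is a linear module with a Courant bracket for which $R$ is involutive. Examples are $\mathbb A$ acting on itself and $\mathbb TG$ acting on $\mathbb TX$.

In any linear module, a triple orthogonal to $R$ lies in $R$. Therefore
$$(\mathsf t^*\nu)\cdot0=\mathsf u^*\nu\quad(\nu\in V^*),\qquad(\rho^*\gamma)\cdot(\rho^*\alpha)=\rho^*(\gamma\cdot\alpha). \tag{3}$$
Write $c\nu=\mathsf t^*\nu\in\mathbb A|_M$. By (3) and a rank count, $c$ is an isomorphism $V^*\to\ker\mathsf s|_M$. So the action over the units of $G$ is always
$$(\mathsf up+c\nu)\cdot p=p+\mathsf u^*\nu. \tag{4}$$

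Now give a linear module $\mathbb P$ an arbitrary bracket. Its *defect* is $\Upsilon=\Upsilon_R$, viewed as a 3-form on $\mathbb A\times_V\mathbb P$. Consider a map $Z\to G\times_MX$ and probes $(\zeta_i,a_i)$, $(\zeta_i,p_i)$ along its two components, with $\mathsf sa_i=\mathsf up_i$ near $z$. Lemma 1 gives
$$\Theta_{\mathbb P}(\zeta_i,a_ip_i)-\Theta_{\mathbb A}(\zeta_i,a_i)-\Theta_{\mathbb P}(\zeta_i,p_i)=\Upsilon(a_i,p_i). \tag{5}$$
Apply this on $Z=G\times_MG\times_MX$, and use that $\mathbb A$ itself has zero defect. We obtain the cocycle identity
$$\Upsilon(a_i'a_i,p_i)=\Upsilon(a_i',a_ip_i)+\Upsilon(a_i,p_i). \tag{6}$$
In particular $\Upsilon(\mathsf up_i,p_i)=0$. Adding a 3-form $\phi$ to the bracket adds $\phi(a_ip_i)-\phi(p_i)$ to $\Upsilon(a_i,p_i)$.

**Lemma 2.** Suppose that $\Upsilon=0$, and that $\rho\rho^*=0$ on a set $Y\subset X$ meeting every orbit.

1. $F(p_1,p_2)=\rho[p_1,p_2]-[\rho p_1,\rho p_2]$ is a tensor, and it vanishes if it vanishes on $Y$.
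2. If $F=0$, then $\operatorname{Jac}$ vanishes if it vanishes on $Y$.

*Proof.* By (2) and (3), the vectors $\rho^*(\gamma\cdot\alpha)$ and $\rho^*\alpha$ have the same square. So $\rho\rho^*=0$ everywhere, and (B) shows that $F$ is a skew tensor.

Take two sections of $\mathbb P\times\overline{\mathbb A}\times\overline{\mathbb P}$ restricting to sections of $R$. The anchor of their bracket and the bracket of their anchors are both tangent to the graph of the $G$-action. Hence $F(a_1p_1,a_2p_2)=0_g\cdot F(p_1,p_2)$, which proves the first claim.

Iterated brackets of such sections again restrict to sections of $R$. So the Jacobiator of the product vanishes on $R$, that is, $\operatorname{Jac}(a_ip_i)=\operatorname{Jac}(p_i)$. This proves the second claim. ∎

### 2.3 Slices

For a smooth map $\iota:Y\to X$, put $j=J\iota$ and
$$\hat X=\{(g,y):s(g)=j(y)\},\qquad q(g,y)=g\,\iota(y),\qquad\pi(g,y)=y,\qquad\hat J(g,y)=t(g).$$
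We call $\iota$ a *slice* if $q:\hat X\to X$ is a surjective submersion. Slices always exist, since one can take $Y=X$.

The groupoid $G$ acts freely on $\hat X$, and we identify $Y$ with $\{(1,y)\}\subset\hat X$. Put
$$H=\{(y',g,y):g\,\iota(y)=\iota(y')\},\qquad\mathfrak h=\ker Tq|_Y .$$
Then $H\rightrightarrows Y$ is a Lie groupoid with Lie algebroid $\mathfrak h$. Its target fibres are the manifolds $q^{-1}(\iota y')$, and every fibre of $q$ is a translate of one of them. For a homogeneous space $G/H$, the choice $Y=M$ gives $\hat X=G$ and recovers $H$.

Let $\mathbb A_H\rightrightarrows j^*V$ be the pull-back of $\mathbb A$ along $H\to G$. A *slice module* is a metric bundle $\mathfrak p\to Y$ with bundle maps $\mathsf u:\mathfrak p\to j^*V$ and $\rho:\mathfrak p\to\iota^*TX$, and a linear action of $\mathbb A_H$ satisfying (2).

**Lemma 3.** The functor $\mathbb P\mapsto\iota^*\mathbb P$ is an equivalence from linear modules to slice modules.

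*Proof.* Given $\mathfrak p$, let $\mathbb P$ be the quotient of the vector bundle $\mathbb A\times_V\mathfrak p\to\hat X$ by the relation $(aa_0,p)\sim(a,a_0p)$ for $a_0\in\mathbb A_H$. The form $\langle a,a'\rangle+\langle p,p'\rangle$, the maps $\mathsf ta$ and $\rho(a)\cdot\rho(p)$, and left multiplication by $\mathbb A$ all descend to $\mathbb P$.

Over a fixed $(g,y)$, the classes are the cosets of $\{(0_g(c\nu)^{-1},c\nu\cdot0)\}$. This space has dimension $\operatorname{rk}V$, which is the codimension of $\mathbb A_g\times_V\mathfrak p_y$ in $\mathbb A_g\oplus\mathfrak p_y$. It is therefore the whole radical, and the induced metric is nondegenerate.

Local sections of $q$ give vector bundle charts for $\mathbb P$. They are compatible, because two local sections differ by a smooth map into $H$. Clearly $\iota^*\mathbb P=\mathfrak p$. If $\mathfrak p=\iota^*\mathbb P'$, then $[a,p]\mapsto ap$ is a natural isomorphism $\mathbb P\to\mathbb P'$. ∎

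## 3. The double and the main theorems

Fix $\mathbb A$, $X$ and a slice. A *splitting* is a Lagrangian subbundle $\Lambda\subset\mathbb A$ over a neighbourhood $O$ of $M$, with $\Lambda|_M=V$. After shrinking $O$, the map $\mathsf s:\Lambda_g\to V_{s(g)}$ has an inverse $\lambda_g$. Given a Lagrangian VB-subgroupoid $E\rightrightarrows U$ over $G$, we call $\Lambda$ *adapted* to $E$ if $\lambda_g(U)\subset E$.

Splittings exist. Over a tubular neighbourhood of $M$, the bundle $\mathbb A$ is isometric to the pull-back of $\mathbb A|_M$, and we let $\Lambda$ be the pull-back of $V$. Given $E$, write $\mathbb A\cong E\oplus E^*$ and choose this isometry to preserve $E$. Then $\Lambda\cap E$ has the rank of $U$, so $\Lambda$ is adapted.

Fix a splitting, and let $\hat O=\{(g,y)\in\hat X:g\in O\}$.

### 3.1 The double

Put
$$\mathfrak d=\{(v,\xi)\in j^*V\oplus T\hat X|_Y:\ \rho(v)=T\hat J(\xi)\},\qquad\rho_{\mathfrak d}(v,\xi)=T\pi(\xi).$$
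This is a vector bundle if $J$ is a submersion. For $X=G/H$ and $Y=M$ it is $V\oplus A$, where $A=\ker Tt|_M$. In general we only use its *sections*, meaning the smooth sections of the ambient bundle with values in $\mathfrak d$.

For $\nu\in V^*_{j(y)}$ put $\nu_Y=\rho(c\nu)\cdot0_y\in T_y\hat X$. Define the symmetric tensor $\beta$ by its quadratic form
$$\beta(\nu,\alpha)=\langle c\nu,c\nu\rangle+2\alpha(\nu_Y),\qquad\alpha\in T^*_y\hat X .$$
For a map $f=(\mathsf u,\mathsf w)$ from a metric bundle to $\mathfrak d$, the equation $ff^*=\beta$ means
$$\mathsf u\mathsf u^*\nu=\mathsf t(c\nu),\qquad\mathsf w\mathsf u^*\nu=\nu_Y,\qquad\mathsf w\mathsf w^*=0. \tag{7}$$

A section $d=(v,\xi)$ of $\mathfrak d$ defines a vector field on $\hat O$,
$$\vec d(g,y)=\rho(\lambda_gv(y))\cdot\xi(y).$$
It extends $\xi$ and is $\pi$-related to $\rho_{\mathfrak d}(d)$.

Let $Z_0=\hat O\times_Y\hat O=\{(g',g,y)\}$, and define $\delta:Z_0\to G$ by $\delta(g',g,y)=g'g^{-1}$. At every point of $Z_0$ we have a probe of $\mathbb A$ along $\delta$,
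$$\tilde d=(\zeta_d,a_d),\qquad\zeta_d=\big(\vec d(g',y),\vec d(g,y)\big),\qquad a_d=\lambda_{g'}(v)\,\lambda_g(v)^{-1}.$$
At $(1,1,y)$ we also have $\tilde\nu=((\nu_Y,0),c\nu)$, which may serve as a third argument of $\Theta_{\mathbb A}$. Define
$$[d_1,d_2]=\big(v_{12},\,[\vec d_1,\vec d_2]|_Y\big),\qquad\nu(v_{12})=\Theta_{\mathbb A}(\tilde d_1,\tilde d_2,\tilde\nu), \tag{8}$$
$$\kappa(d_1,d_2,d_3)(g,y)=\Theta_{\mathbb A}(\tilde d_1,\tilde d_2,\tilde d_3)\big|_{(g,1,y)},$$
$$\Omega(d_1,\dots,d_4)=\sum_{l=1}^4(-1)^l\,\xi_l\big(\kappa(d_1,\dots,\widehat{d_l},\dots,d_4)\big). \tag{9}$$
These objects involve no module, and they depend on $\mathbb A$ only near $M$.

**Lemma 4.** The tensor $\beta$ lies fibrewise in $S^2\mathfrak d$. Formula (8) is a skew bracket on $\Gamma(\mathfrak d)$ obeying the Leibniz rule, and $\rho_{\mathfrak d}$ preserves brackets. The expression $\Omega$ is skew and $C^\infty(Y)$-multilinear.

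*Proof.* We have $a_d\,\lambda_g(v)=\lambda_{g'}(v)$, so (2) gives $\langle a_{d_1},a_{d_2}\rangle=0$. By (1), the bracket is skew, and $\kappa$ is skew and $C^\infty(Y)$-multilinear. The Leibniz rule follows from $\langle v,c\nu\rangle=\nu(v)$. The claim about $\rho_{\mathfrak d}$ follows from $\pi$-relatedness.

Next, $a_d(g'',g',y)\,a_d(g',g,y)=a_d(g'',g,y)$. By (5) for $\mathbb A$, the function $\Theta_{\mathbb A}(\tilde d_i)$ is additive under this composition, so it vanishes when $g'=g$. Thus $\kappa|_Y=0$, and $\Omega$ is multilinear.

The annihilator of $\mathfrak d$ consists of the pairs $(\nu,\alpha)=(\mu\circ\rho,-\hat J^*\mu)$ with $\mu\in T^*M$. For these, $c\nu=\rho^*t^*\mu$ and $\nu_Y=0$, so they lie in the radical of $\beta$. Expanding $a_{d_1},a_{d_2}$ in a local frame of $\mathbb A$, and using that $\rho$ preserves brackets, we find for such $\nu$
$$\nu(v_{12})=(t^*\mu)\big(T\delta[\zeta_{d_1},\zeta_{d_2}]\big)=\mu\big(T\hat J[\vec d_1,\vec d_2]\big).$$
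Hence $[d_1,d_2]$ takes values in $\mathfrak d$. ∎

### 3.2 Drinfeld data

A *$\mathfrak d$-algebroid* is a pre-Courant algebroid $\mathbb N\to Y$ with a bundle map $f=(\mathsf u,\mathsf w):\mathbb N\to\mathfrak d$ that preserves anchors and brackets and satisfies
$$ff^*=\beta,\qquad\operatorname{Jac}_{\mathbb N}=f^*\Omega .$$
A *Drinfeld datum* is a $\mathfrak d$-algebroid with the structures (D1) and (D2) below, subject to (D3) and (D4).

**(D1)** An isotropic subbundle of $\mathbb N$, closed under the bracket, which $f$ maps isomorphically onto $0\oplus\mathfrak h$. We denote it by $\mathfrak h$ too.

The quotient $\mathfrak p=\mathfrak h^\perp/\mathfrak h$ inherits a metric and the maps $\mathsf u$ and $\rho=Tq\circ\mathsf w$. Write $\bar n\in\mathfrak p$ for the class of $n\in\mathfrak h^\perp$. The map $n\mapsto(\mathsf wn,\bar n)$ identifies $\mathfrak h^\perp$ with $T\hat X|_Y\times_{\iota^*TX}\mathfrak p$.

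**(D2)** An action of $\mathbb A_H$ making $\mathfrak p$ a slice module.

**(D3)** *The action is generated by $\mathfrak h$.* For $\eta\in\Gamma(\mathfrak h)$, $n\in\Gamma(\mathfrak h^\perp)$ and $y'\in Y$, the derivative along $\eta(y')$ of
$$q^{-1}(\iota y')\cap\hat O\to\mathfrak p_{y'},\qquad(g,y)\mapsto\lambda_g(\mathsf un(y))\cdot\bar n(y),$$
equals $\overline{[\eta,n]}(y')$.

To state the last condition, let $y\mapsto(\psi(y),b(y),y)$ be a local bisection of $H$. Put $r_b(g,\psi(y))=(gb(y),y)$, so that $q\circ r_b=q$. Given $n\in\Gamma(\mathfrak h^\perp)$ and $a\in\Gamma(b^*\mathbb A)$ with $\mathsf sa=\mathsf un$, define the local section $n'$ of $\mathfrak h^\perp$ by
$$\bar n'\circ\psi=a\,\bar n,\qquad Tr_b(\mathsf wn'\circ\psi)=\rho(a)\cdot\mathsf wn .$$
On $Z_b=\{((g',\psi(y)),(g,y))\}\subset\hat O\times\hat O$, put $\delta_b=g'b(y)g^{-1}$ and
$$\tilde a=\big((\mathsf wn',\mathsf wn),\ \lambda_{g'}(\mathsf ta)\,a\,\lambda_g(\mathsf sa)^{-1}\big).$$
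Differentiating $\delta_b\cdot(g,y)=r_b(g',\psi(y))$ shows that $\tilde a$ is a probe along $\delta_b$ at the points where $g'$ and $g$ are units. It depends only on $b$, $a$ and $fn$.

**(D4)** *The bracket is invariant up to a universal term.* For every $b$ and any three such pairs $(a_i,n_i)$,
$$\psi^*\langle[n_1',n_2'],n_3'\rangle-\langle[n_1,n_2],n_3\rangle=\Theta_{\mathbb A}(\tilde a_1,\tilde a_2,\tilde a_3).$$

Morphisms of modules, and of data, are the structure-preserving isomorphisms over the identity.

### 3.3 Statements

The pull-back Courant algebroid $q^!\mathbb P$ is recalled in §5.

**Theorem A.** For every CA-groupoid, $G$-manifold $X$, slice and splitting, the assignment $\mathbb P\mapsto\mathbb N=(q^!\mathbb P)|_Y$ is an equivalence between Courant modules over $X$ and Drinfeld data. Under it, $\mathfrak p=\iota^*\mathbb P$.

If $H$ has connected target fibres, then an action satisfying (D2) and (D3) is unique if it exists, and (D4) is automatic. If these fibres are also simply connected, the action exists. In that case a Drinfeld datum is just a $\mathfrak d$-algebroid with (D1).

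Call a subbundle $L\subset\mathbb P$ *$E$-invariant* if $\mathsf u(L)\subset U$ and $E\cdot L\subset L$. Let $E_H\subset\mathbb A_H$ be the pull-back of $E$.

**Theorem B.** Let $E\rightrightarrows U$ be a Lagrangian VB-subgroupoid of $\mathbb A$, and let $\Lambda$ be adapted to it. Let $\mathbb P$ be a Courant module with datum $\mathbb N$. The rule $\mathfrak l/\mathfrak h=\iota^*L$ gives a bijection between

* $E$-invariant Lagrangian subbundles $L\subset\mathbb P$, and
* Lagrangian subbundles $\mathfrak l\subset\mathbb N$ with $\mathfrak h\subset\mathfrak l$ and $\mathsf u(\mathfrak l)\subset U$, such that $E_H$ preserves $\mathfrak l/\mathfrak h$.

If $E$ is a Dirac structure, then $L$ is a Dirac structure if and only if $\mathfrak l$ is involutive. If in addition $H$ has connected target fibres, invariance under $E_H$ is automatic for involutive $\mathfrak l$.

## 4. Modules over $\hat X$

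Let $\hat{\mathbb P}$ be a linear module over $\hat X$. Put $\mathbb N=\hat{\mathbb P}|_Y$ and $f=(\mathsf u,\mathsf w)$, where $\mathsf w=\rho|_{\mathbb N}$. Give $\mathbb N$ the anchor $\rho_{\mathfrak d}\circ f$. Extend each $n\in\Gamma(\mathbb N)$ to $\hat O$ by
$$\vec n(g,y)=\lambda_g(\mathsf un(y))\cdot n(y).$$
By (2), we have $\langle\vec n_1,\vec n_2\rangle=\pi^*\langle n_1,n_2\rangle$, and $\rho(\vec n)=\vec d$ for $d=fn$. Hence any bracket on $\hat{\mathbb P}$ induces a bracket on $\mathbb N$:
$$[n_1,n_2]=[\vec n_1,\vec n_2]|_Y. \tag{10}$$

**Proposition 5.** This construction is an equivalence between Courant modules over $\hat X$ and $\mathfrak d$-algebroids.

*Proof.* **Step 1: linear structure.** Apply Lemma 3 to the slice $Y\subset\hat X$, whose groupoid consists of units only. The action on a slice module must be given by (4).

Conversely, take a metric bundle $\mathbb N$ with a map $f:\mathbb N\to\mathfrak d$, and try to define an action by (4). The condition $\mathsf u(an)=\mathsf ta$ is the first equation of (7). Given it, (4) is an action, because composition in $\mathbb A|_M$ adds the components in $\ker\mathsf s$. It respects the metric, because
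$$\langle n+\mathsf u^*\nu,n+\mathsf u^*\nu\rangle-\langle n,n\rangle=2\nu(\mathsf un)+\nu(\mathsf t c\nu)=\langle\mathsf un+c\nu,\mathsf un+c\nu\rangle .$$
The anchor condition in (2) is the second equation of (7). The third equation says that $\rho\rho^*=0$ on $Y$.

So pairs $(\mathbb N,f)$ with $ff^*=\beta$ are equivalent to linear modules $\hat{\mathbb P}$ with $\rho\rho^*=0$ on $Y$. Fix such a module. It remains to compare brackets.

**Step 2: brackets with zero defect.** Adding a 3-form $\phi$ to a bracket on $\hat{\mathbb P}$ adds $\phi|_Y$ to (10). So every bracket on $\mathbb N$ comes from a bracket on $\hat{\mathbb P}$, unique up to a 3-form vanishing on $Y$. Choose one, and let $\hat\Upsilon$ be its defect.

Write $d_i=fn_i$. We apply (5) along the map $Z_0\to G\times_M\hat X$, $(g',g,y)\mapsto(g'g^{-1},(g,y))$, using
$$a_{d_i}\cdot\vec n_i(g,y)=\vec n_i(g',y). \tag{11}$$
At $(1,1,y)$, with third argument $(c\nu,0)$, it gives
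$$\nu\big(\mathsf u[n_1,n_2]-v_{12}\big)=\hat\Upsilon\big((\mathsf un_1,n_1),(\mathsf un_2,n_2),(c\nu,0)\big).$$
So $\hat\Upsilon=0$ implies that $\mathsf u[n_1,n_2]=v_{12}$ for all $n_1,n_2$.

Conversely, assume this identity. We claim that $\hat\Upsilon$ vanishes on $\mathbb A|_M\times_V\mathbb N$. This bundle is spanned by the elements $(\mathsf un,n)$ and $(c\nu,0)$, and $\hat\Upsilon$ vanishes on triples of the first kind. For arbitrary elements $r_l=(a_l,n_l)$ of the bundle, (6) gives
$$\hat\Upsilon(r_1,r_2,(c\nu,0))=\hat\Upsilon\big((\mathsf ta_1,a_1n_1),(\mathsf ta_2,a_2n_2),(c\nu,0)\big)+\hat\Upsilon(r_1,r_2,0)=0 .$$
This proves the claim.

Now set $\phi(a_in_i)=-\hat\Upsilon(a_i,n_i)$ for $a_i\in\mathbb A_g$ and $n_i\in\mathbb N_y$. Two presentations $a_in_i=a_i'n_i'$ differ by the elements $a_i'^{-1}a_i\in\mathbb A|_M$. By (6) and the claim, $\phi$ is a well-defined 3-form on $\hat{\mathbb P}$ vanishing on $Y$. It is smooth because $\mathbb A\times_V\mathbb N\to\hat{\mathbb P}$ is a surjective bundle map over $\hat X$. By (6), adding $\phi$ to the bracket makes the defect zero, and no other 3-form vanishing on $Y$ does so.

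Thus brackets on $\hat{\mathbb P}$ with zero defect correspond bijectively to brackets on $\mathbb N$ with $\mathsf u[n_1,n_2]=v_{12}$. Consider such a pair of brackets from now on.

**Step 3: the anchor.** On $Y$, the tensor $F$ of Lemma 2 equals $\mathsf w[n_1,n_2]-[\vec d_1,\vec d_2]|_Y$. By Lemma 2 and (8), $\hat{\mathbb P}$ is pre-Courant if and only if $f$ preserves brackets. In that case $\mathbb N$ is pre-Courant by Lemma 4.

**Step 4: the Jacobi identity.** Assume that $\hat{\mathbb P}$ is pre-Courant. Put $e_{12}=[\vec n_1,\vec n_2]-\overrightarrow{[n_1,n_2]}$, which vanishes on $Y$. Equations (5) and (11) at $(g,1,y)$ give
$$\langle e_{12},\vec n_3\rangle=\kappa(d_1,d_2,d_3)=:\kappa_{123}.$$
For any section $e$ vanishing on $Y$, (B) gives, on $Y$,
$$\langle[p,e],p'\rangle=\rho(p)\langle e,p'\rangle,\qquad\langle[e,p],p'\rangle=\rho(p')\langle e,p\rangle-\rho(p)\langle e,p'\rangle .$$
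Insert these into the Jacobiator of $\vec n_1,\dots,\vec n_4$. With $\xi_l=\mathsf wn_l$, we get
$$\operatorname{Jac}_{\hat{\mathbb P}}|_Y=\operatorname{Jac}_{\mathbb N}+\xi_1\kappa_{234}-\xi_2\kappa_{134}+\xi_3\kappa_{124}-\xi_4\kappa_{123}=\operatorname{Jac}_{\mathbb N}-f^*\Omega .$$
By Lemma 2, $\hat{\mathbb P}$ is Courant if and only if $\operatorname{Jac}_{\mathbb N}=f^*\Omega$. All the correspondences above respect isomorphisms. ∎

## 5. Proof of Theorem A

We first record a comparison formula. Let $\hat{\mathbb P}$ and $\mathbb P$ be linear modules with brackets over $\hat X$ and $X$, with defects $\hat\Upsilon$ and $\Upsilon$. Let $C\subset\hat{\mathbb P}$ be an $\mathbb A$-invariant subbundle. Let $\varpi:C\to\mathbb P$ be an equivariant bundle map over $q$ that preserves inner products and satisfies $\rho\varpi=Tq\circ\rho$. Lemma 1, applied to the graph of $\varpi$, gives a 3-form $\Delta$ on $C$ with
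$$\Theta_{\hat{\mathbb P}}(\zeta_i,\sigma_i)-\Theta_{\mathbb P}(\zeta_i,\varpi\sigma_i)=\Delta(\sigma_i) \tag{12}$$
for all $C$-valued probes. Subtracting the two instances of (5) yields
$$\hat\Upsilon(a_i,\sigma_i)=\Upsilon(a_i,\varpi\sigma_i)+\Delta(a_i\sigma_i)-\Delta(\sigma_i). \tag{13}$$
A *lift* of $p\in\Gamma(\mathbb P)$ is a section $\sigma\in\Gamma(C)$ with $\varpi\sigma=p\circ q$.

**Step 1: pulling back a module.** Let $\mathbb P$ be a Courant module over $X$. Put $C=T\hat X\times_{TX}\mathbb P$ and $\varpi(\xi,p)=p$. The pull-back Courant algebroid of [LM1, §2] is
$$\hat{\mathbb P}=q^!\mathbb P=(C\oplus T^*\hat X)\big/\{((0,\rho^*\mu),-q^*\mu):\mu\in T^*X\}.$$
Its metric is $\langle p,p'\rangle+\alpha(\xi')+\alpha'(\xi)$ and its anchor is $\xi$, so the class of $\alpha\in T^*\hat X$ is $\rho^*\alpha$. It contains $C$, and $C^\perp=\ker Tq$. The bracket of lifts of $p_1,p_2$ is a lift of $[p_1,p_2]$.

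For $\sigma=(\xi,p)\in C$, put $a\sigma=(\rho(a)\cdot\xi,ap)$. Let $\mathsf m$ be the moment map of the cotangent action, which takes values in the units of $T^*G$. Define
$$\mathsf u(\sigma+\rho^*\alpha)=\mathsf up+\rho^*(\mathsf m\alpha),\qquad(a+\rho^*\gamma)\cdot(\sigma+\rho^*\alpha)=a\sigma+\rho^*(\gamma\cdot\alpha),$$
where $(a,\sigma)$ and $(\gamma,\alpha)$ are composable pairs.

By (3), $\rho^*:T^*G\to\mathbb A$ is a groupoid morphism. So every composable pair in $\mathbb A\times\hat{\mathbb P}$ has the displayed form: choose $\gamma$ composable with $\alpha$ and subtract $\rho^*\gamma$. Both formulas are well defined, by (3) for $\mathbb P$ and the equivariance of $q^*$. The action axioms and (2) follow from those for $\mathbb P$ and for the tangent and cotangent actions.

Here $\Upsilon=0$, and $\Delta=0$ because lifts span $C$. By (13), $\hat\Upsilon$ vanishes on $\mathbb A\times_VC$. It also vanishes when one argument is $(\rho^*\gamma,\rho^*\alpha)$. Indeed, its value is then a covector conormal to the graph of the $G$-action, applied to the bracket of two vector fields tangent to that graph. Hence $\hat\Upsilon=0$.

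Proposition 5 now gives a $\mathfrak d$-algebroid $\mathbb N$. The subbundle $\mathfrak h=C^\perp|_Y$ satisfies (D1), since the sections of $C^\perp$ are the lifts of $0$. The identification $\mathfrak p=\iota^*\mathbb P$ provides (D2). Conditions (D3) and (D4) will follow from Steps 3 and 4.

**Step 2: a flat connection.** Start now from any $\mathfrak d$-algebroid with (D1), and let $\hat{\mathbb P}$ be its Courant module over $\hat X$. For $\eta\in\Gamma(\mathfrak h)$, the section $k(g,y)=0_g\cdot\eta(y)$ extends $\vec\eta$ to $\hat X$ and satisfies $k(g\hat x)=0_g\cdot k(\hat x)$. These sections span an isotropic subbundle $K$, which $\rho$ maps isomorphically onto $\ker Tq$. By (2), $C=K^\perp$ is $\mathbb A$-invariant, and $\mathbb A$ acts on $C/K$.

Apply (5) on $G\times_M\hat X$, with first two arguments $(0,k)$ and $(0,k')$ for two such sections. This gives $\langle[k,k'],a\sigma\rangle=\langle[k,k'],\sigma\rangle$. The right side vanishes for $\sigma\in\mathfrak h^\perp$ by (D1), so $\Gamma(K)$ is closed under the bracket. By (B) and the Jacobi identity,
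$$\nabla^K_{\rho(k)}\bar\sigma=\overline{[k,\sigma]}$$
is then a flat metric connection on $C/K$ along the fibres of $q$. It has the following property.

**(P)** *If $\bar\sigma$ is parallel on a connected open subset of a fibre, then $\mathsf u\bar\sigma$ and $Tq(\rho\sigma)$ are constant there. Moreover, $a\bar\sigma$ is parallel for every fixed $a$ with $\mathsf sa=\mathsf u\bar\sigma$.*

The claim about the anchor holds because $\rho$ preserves brackets. For the rest, apply (5) with first argument $(0,k)$, so that $\zeta_1=(0,\rho k)$, and with two sections $(a_2,\sigma_2)$, $(a_3,\sigma_3)$ of $\mathbb A\times_VC$. It reads
$$\langle\nabla^K_{\zeta_1}(a_2\bar\sigma_2),a_3\bar\sigma_3\rangle=\langle\partial_{\zeta_1}a_2,a_3\rangle+\langle\nabla^K_{\zeta_1}\bar\sigma_2,\bar\sigma_3\rangle ,$$
where $\partial_{\zeta_1}$ is the ordinary derivative in the fixed vector space $\mathbb A_g$. So the derivative of a section of the graph of the action on $C/K$ is orthogonal to that graph. The graph is Lagrangian, hence parallel. This proves (P).

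**Step 3: the meaning of (D2) and (D3).** Given (D2), let $\mathbb P$ be the linear module obtained from $\mathfrak p$ by Lemma 3. Put $\varpi(an)=a\bar n$ for $n\in\mathfrak h^\perp$. By (4), this is a well-defined map $C\to\mathbb P$. It induces an equivariant isometry $C/K\cong q^*\mathbb P$ compatible with the anchors. Conversely, such an isometry, for any linear module $\mathbb P$, determines an action (D2).

Let $\nabla^0$ be the trivial connection on $q^*\mathbb P$ along the fibres. Since $\varpi\vec n(g,y)=\lambda_g(\mathsf un)\cdot\bar n(y)$, condition (D3) says that $\nabla^K=\nabla^0$ at the points of $Y$. Both connections satisfy (P), so they then agree everywhere.

Choose any bracket on $\mathbb P$. By (1) and (12),
$$\Delta(k,\sigma_2,\sigma_3)=\big\langle(\nabla^K-\nabla^0)_{\rho(k)}\bar\sigma_2,\bar\sigma_3\big\rangle .$$
So (D3) holds if and only if $\Delta$ descends to $C/K$.

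Assume this. Then $\Delta$ is a family of 3-forms $\Delta_{\hat x}\in\wedge^3\mathbb P^*_{q(\hat x)}$. Since $\hat\Upsilon=0$, equation (13) becomes
$$\Delta_{g\hat x}(a_ip_i)=\Delta_{\hat x}(p_i)-\Upsilon(a_i,p_i). \tag{14}$$

**Step 4: the meaning of (D4).** In the notation of (D4), we have on $Z_b$
$$\big(\lambda_{g'}(\mathsf ta)\,a\,\lambda_g(\mathsf sa)^{-1}\big)\cdot\varpi\vec n(g,y)=\varpi\vec n'(g',\psi(y)).$$
Apply (5) for $\mathbb P$ to this identity, and then use (12) and (14). The left side of (D4) minus its right side equals
$$\Upsilon(a_i,\bar n_i)+\Delta_{(1,\psi(y))}(a_i\bar n_i)-\Delta_{(1,y)}(\bar n_i)=\big(\Delta_{(1,\psi(y))}-\Delta_{(b(y),y)}\big)(a_i\bar n_i).$$
Every arrow of $H$ lies on a local bisection. So (D4) holds if and only if $\Delta$ is constant on each fibre $q^{-1}(\iota y')$. By (14), it is then constant on all fibres of $q$, and hence is the pull-back of a 3-form on $\mathbb P$.

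Therefore *(D3) and (D4) hold if and only if $\mathbb P$ has a bracket with $\Delta=0$*, and that bracket is unique. In particular, Step 1 produces a Drinfeld datum.

**Step 5: the inverse construction.** Given a Drinfeld datum, give $\mathbb P$ the bracket with $\Delta=0$. By (14) its defect is zero. For lifts $\sigma_1,\sigma_2$ of $p_1,p_2$ and any $\sigma_3\in C$, equation (12) gives
$$\langle[\sigma_1,\sigma_2],\sigma_3\rangle=\langle[p_1,p_2],\varpi\sigma_3\rangle .$$
So $[\sigma_1,\sigma_2]$ lies in $C$ and lifts $[p_1,p_2]$. The Courant axioms therefore descend, and $\mathbb P$ is a Courant module.

We check that $\hat{\mathbb P}\cong q^!\mathbb P$. The map $(\rho,\varpi)$ identifies $C$ with $T\hat X\times_{TX}\mathbb P$. Since $K\cap\ker\rho=0$, we have $\hat{\mathbb P}=C+\rho^*T^*\hat X$. Thus $\hat{\mathbb P}$ and $q^!\mathbb P$ are both the quotient of $C\oplus T^*\hat X$ by the radical of the same bilinear form. Their anchors agree, and their actions agree by (3).

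Their brackets differ by a 3-form. This form vanishes on $C$, since $\Delta=0$ for both. It vanishes when one argument lies in $\rho^*T^*\hat X$, since both anchors preserve brackets. So it is zero, and Step 1 returns the given datum.

Conversely, if the datum came from a Courant module, then Lemma 3 and the uniqueness in Step 4 return that module. All these identifications are natural, which proves the equivalence.

**Step 6: connected fibres.** Suppose that the fibres of $q$ are connected. By Step 3, (D3) forces $\mathbb P_x$ to be the space of parallel sections of $C/K$ over $q^{-1}(x)$. So the action in (D2) is unique.

If $\nabla^K$ has trivial holonomy, these spaces form a smooth vector bundle $\mathbb P$ with $q^*\mathbb P\cong C/K$. By (P) it is a linear module, so the action exists. This applies in particular when the fibres are simply connected.

Finally, assume (D3), and let $\sigma_i$ be lifts of sections $p_i$. For $k\in\Gamma(K)$ we have $[k,\sigma_i]=-[\sigma_i,k]\in\Gamma(K)$. By (B), $[\sigma_1,\sigma_2]$ is orthogonal to $K$. Hence
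$$\rho(k)\langle[\sigma_1,\sigma_2],\sigma_3\rangle=\big\langle[[k,\sigma_1],\sigma_2]+[\sigma_1,[k,\sigma_2]],\sigma_3\big\rangle+\big\langle[\sigma_1,\sigma_2],[k,\sigma_3]\big\rangle=0 .$$
So $\Delta(\sigma_i)=\langle[\sigma_1,\sigma_2],\sigma_3\rangle-q^*\langle[p_1,p_2],p_3\rangle$ is constant on the fibres. By Step 4, (D4) holds. ∎

## 6. Proof of Theorem B

**The bijection.** Let $\ell\subset\iota^*\mathbb P$ be a Lagrangian subbundle with $\mathsf u(\ell)\subset U$ that is preserved by $E_H$. Put
$$L_{g\iota(y)}=E_g\cdot\ell_y .$$
This subspace is Lagrangian, being the image of $E_g\times\ell_y$ under the Lagrangian relation $R$.

It does not depend on the choice of $(g,y)$. Suppose that $g\iota(y)=g'\iota(y')$, and put $h=g'^{-1}g$. Then $E_h\cdot\ell_y\subset\ell_{y'}$, with equality because both are Lagrangian. Hence $E_{g'}\cdot\ell_{y'}\subset E_g\cdot\ell_y$, again with equality.

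The bundle $L$ is smooth, since $q^*L$ is the constant-rank image of the vector bundle $E\times_U\ell$. It is $E$-invariant and restricts to $\ell$. Any $E$-invariant Lagrangian subbundle restricting to $\ell$ contains $L$, and so equals it. Finally, the Lagrangian subbundles of $\mathfrak h^\perp/\mathfrak h$ are exactly the quotients $\mathfrak l/\mathfrak h$ with $\mathfrak l\supset\mathfrak h$ Lagrangian in $\mathbb N$. This proves the bijection.

**Involutivity.** Let $\mathfrak l\subset\mathbb N$ be any Lagrangian subbundle with $\mathfrak h\subset\mathfrak l$ and $\mathsf u(\mathfrak l)\subset U$. Let $U^\circ\subset V^*$ be the annihilator of $U$. Since $E=E^\perp$, we have $E|_M=U\oplus c(U^\circ)$. Also $\mathsf u^*(U^\circ)\subset\mathfrak l^\perp=\mathfrak l$. By (4), $E|_M$ preserves $\mathfrak l$.

The preceding argument, applied to the slice $Y\subset\hat X$, now gives an $E$-invariant Lagrangian subbundle $\hat L=E\cdot\mathfrak l\subset\hat{\mathbb P}$. It satisfies $K\subset\hat L\subset C$.

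Suppose that $E$ is Dirac. Applied to sections of $E\times_U\hat L$, equation (5) gives $\Upsilon_{\hat L}(e_il_i)=\Upsilon_{\hat L}(l_i)$. Since $\Lambda$ is adapted, $\vec n$ is a section of $\hat L$ for every $n\in\Gamma(\mathfrak l)$. Hence $\Upsilon_{\hat L}|_Y=\Upsilon_{\mathfrak l}$. So $\hat L$ is involutive if and only if $\mathfrak l$ is.

If $\mathfrak l$ corresponds to $L$, then $\hat L=\varpi^{-1}(L)$, because both are $E$-invariant and they agree on $Y$. As $\Delta=0$, we get $\Upsilon_{\hat L}=\varpi^*\Upsilon_L$. Thus $L$ is involutive if and only if $\mathfrak l$ is.

**Connected fibres.** If $\mathfrak l$ is involutive, then $\hat L/K$ is parallel for $\nabla^K=\nabla^0$. When the fibres of $q$ are connected, it is therefore $q^*L$ for a subbundle $L\subset\mathbb P$. This $L$ is $E$-invariant because $\hat L$ is. So $E_H$ preserves $\mathfrak l/\mathfrak h=\iota^*L$. ∎

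## 7. Special cases, and necessity of the twist

In this section $E$ is a multiplicative Dirac structure and $\Lambda$ is adapted to it. Suppose that the sections $d_i=(v_i,\xi_i)$ have $v_i\in U$. Then the probes $\tilde d_i$ are $E$-valued, and Lemma 1 gives
$$v_{12}\in U,\qquad\kappa(d_1,d_2,d_3)=0,\qquad\Omega(d_1,\dots,d_4)=0. \tag{15}$$
This explains why no 4-form appears in the earlier theorems.

**Corollary 6.** Let $\mathbb P$ be a Courant module for which $\mathsf u^{-1}(U)\subset\mathbb N$ has constant rank. Then
$$\mathfrak B=\mathsf u^{-1}(U)/\mathsf u^*(U^\circ)$$
is a Courant algebroid over $Y$. The $E$-invariant Dirac structures in $\mathbb P$ correspond bijectively to the Dirac structures in $\mathfrak B$ whose preimage $\mathfrak l$ contains $\mathfrak h$ and has $\mathfrak l/\mathfrak h$ preserved by $E_H$.

*Proof.* The orthogonal of $\mathsf u^{-1}(U)$ is $\mathsf u^*(U^\circ)$. By (7), it lies in $\mathsf u^{-1}(U)$ and is killed by the anchor of $\mathbb N$. By (15), the sections of $\mathsf u^{-1}(U)$ are closed under the bracket, and $\operatorname{Jac}_{\mathbb N}$ vanishes on them. By (B), the bracket descends to $\mathfrak B$. Now apply Theorem B. ∎

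**Jotz's setting.** Take $\mathbb A=\mathbb TG$ and $\mathbb P=\mathbb TX$, with $J$ a submersion. Then $\mathbb N=\mathbb T\hat X|_Y$ and $\mathsf u$ is onto, so Corollary 6 applies. For $X=G/H$ and $Y=M$ it gives
$$\mathfrak B=(U\oplus\ker\mathsf t|_M)/(E\cap\ker\mathsf s)|_M .$$
This is the Courant algebroid $\mathfrak B(\mathsf D_G)$ of [J], and $\mathfrak l$ is her subbundle $\mathfrak D$. Her classification is thus the case of Theorem B for one CA-groupoid over $G$ and one of its modules.

**The case $U=V$.** Here we may take $\Lambda=E$, and (15) gives $\Omega=0$. The groupoid $H$ acts on $\mathfrak p$ through $\lambda$, and the right side of (D4) vanishes for $a_i\in\Gamma(b^*E)$. The classifying objects are then equivariant Manin pairs $(\mathbb N,\mathfrak l)$ over $Y$, with $\mathfrak h\subset\mathfrak l$ and a morphism $f:\mathbb N\to\mathfrak d$ satisfying $ff^*=\beta$. When $G$ is a group and $Y$ is a point, $\mathbb N$ is a quadratic Lie algebra, as in [M].

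In general the twist cannot be avoided.

**Proposition 7.** There are a multiplicative Manin pair $(\mathbb A,E)$ over $G=\mathbb R$, and a Courant module over $X=G$ with an $E$-invariant Dirac structure, such that $\mathbb N$ violates the Jacobi identity for every splitting.

*Proof.* Let $V=\mathbb R^3$ and $\mathbb A=G\times V\times V^*$. Give it the duality metric, the zero anchor, and the product
$$(g,v,\nu)(g',v,\nu')=(g+g',v,\nu+\nu').$$
Define $\langle[a_1,a_2],a_3\rangle=g\det(v_1,v_2,v_3)$. All brackets lie in $V^*$, which is central, so this is a Courant bracket. It is multiplicative because it is additive in $g$. The subbundle $E=G\times V^*$ is a multiplicative Dirac structure with $U=0$.

Take $Y=\{0\}$. Then $\mathfrak h=0$, $\mathfrak d=V\oplus\mathbb R$ and $\beta=0$. Let $\epsilon\in\mathfrak d^*$ be the projection to $\mathbb R$. Every splitting has the form $\lambda_gv=(g,v,B_g(v,\cdot))$, with $B_g\in\wedge^2V^*$ and $B_0=0$. Formulas (1), (8) and (9) show that $\mathfrak d$ is abelian and that
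$$\kappa_g=g\det+\epsilon\wedge(\dot B_g-\dot B_0),\qquad\Omega=-\epsilon\wedge\det .$$
So $\Omega$ is nonzero and independent of the splitting.

Choose $\omega\in\wedge^2\mathfrak d^*$ with $\tfrac12\omega\wedge\omega=\epsilon\wedge\det$. Let
$$\mathbb N=(\mathfrak d\oplus\mathfrak d^*)\oplus\mathbb Rz\oplus\mathbb Rz'$$
be an orthogonal sum, with the duality metric on the first summand and $\langle z,z\rangle=1=-\langle z',z'\rangle$. Let $f$ be the projection to $\mathfrak d$, and define the bracket by the 3-form $\tau=\langle z,\cdot\rangle\wedge f^*\omega$.

Then $[n_1,n_2]\equiv(f^*\omega)(n_1,n_2)\,z$ modulo $\mathfrak d^*$. So $f$ preserves brackets, $ff^*=0$, and
$$\operatorname{Jac}_{\mathbb N}=-\tfrac12f^*(\omega\wedge\omega)=f^*\Omega .$$
The subspace $\mathfrak l=\mathfrak d^*\oplus\mathbb R(z+z')$ is Lagrangian and involutive, and $f(\mathfrak l)=0$.

Theorems A and B produce a Courant module with an $E$-invariant Dirac structure. Its map $f$ is onto and does not depend on the splitting. Hence $\operatorname{Jac}_{\mathbb N}=f^*\Omega\ne0$ for every splitting. ∎

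## References

* [AX] A. Alekseev, P. Xu, *Derived brackets and Courant algebroids*, unpublished manuscript (2002).
* [D] V. G. Drinfeld, *On Poisson homogeneous spaces of Poisson–Lie groups*, Theoret. and Math. Phys. 95 (1993).
* [GM] A. Gracia-Saz, R. A. Mehta, *VB-groupoids and representation theory of Lie groupoids*, J. Symplectic Geom. 15 (2017).
* [HS] M. Hansen, T. Strobl, *First class constrained systems and twisting of Courant algebroids by a closed 4-form*, arXiv:0904.0711.
* [IU] N. Ikeda, K. Uchino, *QP-structures of degree 3 and 4D topological field theory*, Comm. Math. Phys. 303 (2011).
* [J] M. Jotz, *Infinitesimal objects associated to Dirac groupoids and their homogeneous spaces*, arXiv:1009.0713.
* [JL] M. Jotz Lean, *Dirac groupoids and Dirac bialgebroids*, arXiv:1403.2934.
* [LM1] D. Li-Bland, E. Meinrenken, *Courant algebroids and Poisson geometry*, Int. Math. Res. Not. (2009), 2106–2145.
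* [LM2] D. Li-Bland, E. Meinrenken, *Dirac Lie groups*, arXiv:1110.1525.
* [LS] D. Li-Bland, P. Ševera, *Quasi-Hamiltonian groupoids and multiplicative Manin pairs*, Int. Math. Res. Not. (2011), 2295–2350.
* [LSX] Z. Liu, Y. Sheng, X. Xu, *The Pontryagin class for pre-Courant algebroids*, arXiv:1205.5898.
* [LWX] Z.-J. Liu, A. Weinstein, P. Xu, *Dirac structures and Poisson homogeneous spaces*, Comm. Math. Phys. 192 (1998).
* [M] E. Meinrenken, *Dirac actions and Lu's Lie algebroid*, Transform. Groups 22 (2017).
* [R] P. J. Robinson, *The classification of Dirac homogeneous spaces*, PhD thesis, University of Toronto, arXiv:1411.2958.
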